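# The expected number of faces of a random embedding of an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, the expected number of faces in a random orientable embedding of every graph. It is comparable to a weighted count of circuits, and to the logarithm of an explicit determinant ratio. We also give a criterion for it to be asymptotic to the logarithm of the number of edges. This proves the conjectured asymptotics for $G(n,p)$ whenever $np\ge3\ln n$. Finally, we prove the Mauk–Stahl conjecture for complete graphs.

## 1. Introduction

Let $G$ be a connected graph with $n$ vertices and $m$ edges. Loops and parallel edges are allowed. Choose a uniformly random cyclic order of the edge-ends at each vertex, independently, and let $F$ be the number of faces of the resulting embedding. By Euler's formula, the average genus of $G$ is $(m-n+2-\mathbb EF)/2$.

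Deleting leaves and suppressing vertices of degree 2 does not change the law of $F$. These operations reduce any graph with at least two cycles to one of **minimum degree at least 3**. We assume this of $G$ from Section 1.2 on.

### 1.1 Previous results

For simple graphs, Stahl [10] proved $\mathbb EF=O(n\ln n)$. Campion Loth, Halasz, Masařík, Mohar and Šámal [2] refined this, gave a lower bound by counting cycles that bound faces, and conjectured $\mathbb EF=O(n)$. Campion Loth and Mohar [4] proved $\mathbb EF<\pi^2n/6$.

Typical graphs should have far fewer faces. Stahl [9] predicted about $\ln(2m)$, and such behaviour is known for random gluings of polygons [5, 6]. Mauk and Stahl [7] conjectured $\mathbb EF(K_n)\le2\ln n+O(1)$. The best bounds I know, from [3], are
$$\tfrac12\ln n-2<\mathbb EF(K_n)\le3.65\ln n\quad(n\text{ large}),\qquad \mathbb EF(G(n,p))\le H_n^2+1/p,$$
where $H_n$ is the harmonic number. It is conjectured in [3] that $\mathbb EF(G(n,p))\sim\ln(pn^2)$. For cubic graphs, Ulrigg [12] showed that the spectrum determines the expected number of faces shorter than twice the girth, but does not determine $\mathbb EF$.

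### 1.2 New results

Each edge gives two *darts* (directed edges) $x$ and $\bar x$. Let $N$ be the number of darts. The non-backtracking transition matrix is
$$B(x,y)=\frac1{\deg v-1}\quad\text{if $x$ ends at $v$, $y$ starts at $v$, and $y\ne\bar x$},$$
with all other entries zero. It is doubly stochastic, and $B(x,y)=B(\bar y,\bar x)$.

A *walk* is a sequence of darts $x_0,\dots,x_k$ whose *weight* $\prod_iB(x_{i-1},x_i)$ is positive. It is *closed*, of length $k$, if $x_k=x_0$. A *circuit* is a closed walk with $x_1,\dots,x_k$ on distinct edges, taken up to cyclic shift. Its two directions count separately. Let $t_r$ be the total weight of the circuits of length $r$, and put
$$T_k=\sum_{r\le k}t_r,\qquad T=\sum_rt_r,\qquad \Lambda=\ln\frac{N}{\det{}'(I-B)},$$
where $\det'$ is the product of the nonzero eigenvalues.

**Theorem 1.** There is an absolute constant $C$ such that, for every $G$,
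$$T\le\mathbb EF\le CT,\qquad \Lambda/C\le\mathbb EF\le C\Lambda,\qquad \mathbb EF\ge(\ln m)/C.$$

Thus the cycle-counting lower bound of [2], extended to circuits, has the right order for every graph. That order can be computed in polynomial time.

**Theorem 2.** Let $m\to\infty$, and let $G$ be a deterministic or random graph with $\Theta(m)$ edges. Suppose that for every sufficiently small fixed $\alpha>0$,
$$\mathbb ET_{m^\alpha}\le(\alpha+o(1))\ln m.$$
Then $\mathbb EF=(1+o(1))\ln m$.

**Theorem 3.** Every simple $d$-regular graph satisfies $\mathbb EF\le\frac nd(2\ln d+O(1))$. In particular, the Mauk–Stahl conjecture holds.

**Corollary 4.**

(a) If $G$ is $d$-regular and has $\tau$ spanning trees, then, with absolute constants,
$$\mathbb EF=\Theta\Big(\ln\frac{d\,c_d^{\,n}}{(d-2)\,\tau}\Big),\qquad c_d=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.$$
Here $c_d$ is McKay's growth constant for spanning trees [8].

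(b) If $G$ is simple with minimum degree at least $\varepsilon n$, then $\mathbb EF=\Theta_\varepsilon(\ln n)$.

(c) If $3\ln n/n\le p\le1$, then $\mathbb EF(G(n,p))\sim\ln(pn^2)$. In particular, $\mathbb EF(K_n)\sim2\ln n$.

I have not optimised the constants, and the results do not settle the conjectured bound $n/3+1$ of [4].

The main difficulty is that a long face meets itself many times, so it is not a Markov chain. We reverse the rotations at a bounded number of vertices on a short stretch of the face. Averaging over these vertices spreads out the endpoint of the stretch. The Cauchy–Schwarz inequality then removes the long part of the face from the estimate, and what remains is a count of short cycles.

## 2. Reduction to cubic graphs

Suppose a circuit passes $k$ times through a vertex of degree $d$. The rotation there agrees with all $k$ passes with probability $1/((d-1)\cdots(d-k))\ge(d-1)^{-k}$. Hence $\mathbb EF\ge T$. In a cubic graph $k\le1$, so a circuit is a face with probability exactly its weight.

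**Lemma 5.** There is a random cubic graph $G^*$, with between $m$ and $3m$ edges, such that $\mathbb EF(G^*)=\mathbb EF(G)$ and $\mathbb ET_r(G^*)\le T_r(G)$ for all $r$.

*Proof.* Let $v$ have degree $d\ge4$. Move a uniformly random pair of its edge-ends to a new vertex $v'$, and add the edge $vv'$. Contracting this edge in a random embedding preserves the number of faces. The resulting rotation at $v$ is uniform by symmetry.

Every circuit of the new graph contracts to a circuit of $G$ that is no longer. Conversely, a circuit of $G$ with $k$ passes through $v$ has a unique lift. The lift is a circuit exactly when the original circuit uses neither moved end, uses just one, or uses both in a single pass. The expected factor contributed by $v$ and $v'$ to its weight, counted as zero if it is not a circuit, is
$$\frac{\binom{d-2k}2+\frac12\cdot2k(d-2k)+\frac12k(d-2)}{\binom d2\,(d-2)^k}=\frac{1-k/(d-1)}{(d-2)^k}\le\frac1{(d-1)^k},$$
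by Bernoulli's inequality. Repeat until the graph is cubic. ∎

## 3. The upper bound for cubic graphs

In this section $G$ is cubic. With Lemma 5, the following gives $\mathbb EF\le CT$ for all graphs.

**Proposition 6.** The expected number of faces shorter than $K$ is $O(T_{3K})$, with an absolute constant.

### 3.1 Switches

Let $\varphi$ be the face permutation of the darts, and let $\Phi$ be its matrix. The darts entering a vertex can be named $x,y,z$ so that $\varphi x=\bar y$, $\varphi y=\bar z$ and $\varphi z=\bar x$. In particular,
$$\text{if $x\ne y$ end at the same vertex, then $\varphi x=\bar y$ or $\varphi y=\bar x$.}\tag{1}$$

A walk $x_0,\dots,x_k$ has $k$ *turns* $(x_{i-1},x_i)$. A turn is *facial* if $x_i=\varphi x_{i-1}$, and is a *switch* otherwise. The switch from $\varphi^{-1}y$ leads to $\varphi\bar y$. The *word* of a walk records which turns are switches. A word and a starting dart $x_0$ determine a walk, and for a fixed word each map $x_0\mapsto x_i$ is a bijection.

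A turn is *solitary* if no other turn of the walk is at the same vertex. Prescribing the type of a turn prescribes the rotation at its vertex. So if all switches of a word $\sigma$ fall on solitary turns of a walk $W$, then
$$\mathbb P(W\text{ has word }\sigma)=\mathbb P(\text{all turns of $W$ are facial}).\tag{2}$$

**Lemma 7.** For a fixed word with $k$ letters, the expected number of starting darts whose walk repeats a vertex is at most $2(k+1)^2T_{k+1}$.

*Proof.* Up to its first repeated vertex, the walk is a path with $i\le k$ edges followed by a circuit of length $r\le k+1$. Given $i$ and the circuit, there are at most $r2^i$ such walks. Each has the prescribed word with probability $2^{-(i+r-1)}$. Sum over $i$ and the circuits. ∎

### 3.2 A smoothing matrix

Fix an integer $j\ge5$ and a small $\beta>0$, and let $L$ be a large integer. Implied constants may depend on $j$ and $\beta$. Put
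$$M=L^{j+1},\qquad R=8jL.$$

Call a vertex *dense* if the circuits through it of length at most $R$ have total weight greater than $L^{-32}$. There are $O(L^{33}T_R)$ dense vertices. A walk is *clean* if its vertices are distinct and none is dense. By Lemma 7 and the bijections above, for any fixed word with fewer than $2jL$ letters,
$$\mathbb E\,\#\{\text{starting darts whose walk is not clean}\}=O(L^{34}T_R).\tag{3}$$

A *pattern* $s=(\ell_0,\dots,\ell_j)\in\{1,\dots,L\}^{j+1}$ is the word made of runs of $\ell_0,\dots,\ell_j$ facial turns, separated by $j$ single switches. Its length $|s|$ is less than $2jL$. Let $\gamma(x,s)$ be the walk from $x$ with word $s$, and define
$$A(x,y)=M^{-1}\#\{s:\gamma(x,s)\text{ is clean and ends with }y\}.$$
All row and column sums of $A$ are at most 1. Let
$$Z=M^{-2}\#\{(x,s,s'):s\ne s',\ \gamma(x,s)\text{ and }\gamma(x,s')\text{ are clean and have the same last dart}\}.$$
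Writing $\|\cdot\|$ for the Frobenius norm, we have $\|A\|^2\le N/M+Z$.

**Lemma 8.** There is a continuous, compactly supported probability density $\rho$, depending only on $j$, such that
$$\mathbb EZ\le\sum_{r\le R}\frac rL\big(\rho(r/L)+o(1)\big)t_r+O(T_R/L).$$
The $o(1)$ is as $L\to\infty$, uniformly in $r$ and $G$.

*Proof.* Fix $s\ne s'$. The walks $\gamma,\gamma'$ counted by $Z$ are distinct simple paths with the same first and last darts. An *excursion* is a subpath of $\gamma'$ with both ends on $\gamma$, but no edge or inner vertex on $\gamma$. There is at least one.

*One excursion.* The paths share $a$ initial turns and $b$ final turns, and in between they form a cycle of some length $r$. Their turns have opposite types where they separate and where they merge. So $a$ and $b$ are the lengths of the longest common prefix and suffix of $s$ and $s'$, and
$$r=r(s,s'):=|s|+|s'|-2(a+b+1).$$
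Orient the cycle along $\gamma$. A given circuit arises from at most $r2^{a+b}$ pairs of paths. Each pair has the prescribed words with probability at most $2^{-(a+b+r)}$. The expected number of starting darts is therefore at most $rt_r$.

Now let $s,s'$ be independent uniform patterns. Outside an event of probability $O(L^{-2})$, their first two and last two runs determine $a$ and $b$. Then $r(s,s')=\ell_2+Y$, where $Y$ does not depend on $\ell_2$. The variable $Y/L$ converges in law to
$$Y_\infty=|U_1-U_2|+|U_3-U_4|+U_5+\dots+U_{2j+1},$$
with $U_i$ independent and uniform on $[0,1]$. This law is continuous, so the distribution functions converge uniformly. Hence
$$\mathbb P(r(s,s')=r)\le\frac{\rho(r/L)+o(1)}L,\qquad\text{where }\rho(z)=\mathbb P(z-1\le Y_\infty<z).$$
This gives the main term.

*At least two excursions.* Work in the subgraph induced by the vertices that are not dense, and give a subgraph $H$ *mass* $2^{-e(H)}$. The paths of a given length from a given vertex have total mass at most $3/2$.

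Let $q$ be the mass of the paths of length $r\le4jL$ between two given vertices. Two distinct such paths share an initial segment, then form a cycle through its endpoint, and then continue from a vertex of that cycle. Initial segments of length $i$, counted in both paths, contribute $O(2^{-i})$. The cycle contributes at most $L^{-32}$, the vertex has $O(L)$ choices, and the continuations contribute $O(1)$. Including pairs of equal paths,
$$q^2=O(2^{-r}+L^{-31}).\tag{4}$$

We claim that the thetas (three internally disjoint paths with common ends) and dumbbells (two disjoint cycles joined by a path) with at most $4jL$ edges have total mass $O(L^{-5}T_R)$.

In a theta, let $r$ be the length of the longest path. The other two form a cycle of length at most $2r$ with no dense vertex, so $2^{-2r}\le L^{-32}$. Choose this cycle, two of its vertices, and $r$. By (4), the third path contributes $O(L^{-8})$, for a total of $O(T_RL^3L^{-8})$. In a dumbbell, choose one cycle, a vertex on it, the joining path, and the second cycle. This gives $O(T_RL^2L^{-32})$ and proves the claim.

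Cut $\gamma'$ at the end of its second excursion, and let $H$ be the union of $\gamma$ and this initial part. Then $H$ is a theta or dumbbell with two pendant paths. The pendant paths contribute a factor $O(L^4)$ to the total mass. Each $H$ arises from $O(1)$ pairs of paths. The words prescribe the rotations at its $e(H)-3$ non-leaf vertices, which has probability at most $8\cdot2^{-e(H)}$. This case therefore contributes $O(T_R/L)$. ∎

The next lemma is deterministic. It shows that many walks stay inside a face that often meets itself.

**Lemma 9.** There is $\eta=\eta(j,\beta)\in(0,\beta]$ with the following property for large $L$. Let $U$ be the set of darts of a union of faces. Let $P\subseteq U$ be closed under reversal, with $|P|\ge\beta|U|/3$. Then for at least $2\eta|U|M$ pairs $(x,s)$ with $x\in U$, every switch of $\gamma(x,s)$ has the form $(\varphi^{-1}y,\varphi\bar y)$ with $y\in P$. In particular, these walks stay in $U$.

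*Proof.* Let $\psi$ be the first-return map of $\varphi$ to $P$. It is a permutation of $P$, and the mean return time is at most $3/\beta$. Put $h=\lfloor\beta L/(12j)\rfloor\ge2$, and fix integers $i_1,\dots,i_j\in(h,2h]$. Starting from $z_0=x\in P$, define
$$y_t=\psi^{i_t}z_{t-1},\qquad z_t=\bar y_t.$$
Let $g_t\ge i_t$ be the number of $\varphi$-steps taken by these $i_t$ returns.

If $x$ is uniform in $P$, then so is each $z_t$. Hence $\sum_tg_t$ has mean at most $6jh/\beta\le L/2$, and it is at most $L$ for at least half of the $x\in P$. For these $x$, the pattern
$$(g_1-1,\,g_2-2,\,\dots,\,g_j-2,\,\ell_j)$$
has the required property for every $\ell_j$. For a given $x$, different tuples $(i_t)$ give different patterns. We obtain at least $|P|h^jL/2=\Omega(|U|M)$ pairs. ∎

### 3.3 Three kinds of faces

Given a face $f$, choose a dart $x\in f$ and a pattern $s$ uniformly at random.

- The face is *dirty* if, with probability greater than $\eta$, either $\gamma(x,s)$ or the facial walk from $x$ with $|s|$ turns is not clean.
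- It is *tangled* if it is not dirty and more than a fraction $\beta$ of its turns are not solitary.
- Otherwise it is *loose*.

**Dirty faces.** By (3),
$$\mathbb E\,\#\{\text{dirty faces of length}\ge K\}=O(L^{34}T_R/K).\tag{5}$$

**Tangled faces.** Let $f$ be tangled, of length $k$. It turns more than once at each of at least $\beta k/3$ vertices. By (1), each such vertex is the end of a dart in $P=\{x\in f:\bar x\in f\}$. Since $f$ is not dirty, Lemma 9 gives $\sum_{x,y\in f}A(x,y)\ge\eta k$. Hence $\sum_{x,y\in f}A(x,y)^2\ge\eta^2$. Pairs of equal patterns contribute at most $k/M$ to this sum, so
$$\#\{\text{tangled faces of length}\le\eta^2M/2\}\le2Z/\eta^2.\tag{6}$$

**Loose faces.** Let $f$ be loose, of length $k\ge K\ge R$. Choose $x\in f$ and patterns $s,s'$ independently and uniformly. Let $W$ be the closed walk going once around $f$ from $x$. Call its first $|s|$ turns and its next $|s'|$ turns the two *windows*. Let $\sigma$ be the word consisting of $s$, then $s'$, then $u=k-|s|-|s'|$ facial turns.

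With probability at least
$$\omega:=1-(2j+2)\beta,$$
both windows are clean and all $2j$ switches of $\sigma$ fall on solitary turns of $W$. Give each such triple $(W,s,s')$ the value $1/(uM^2)$. Since $u\le k$, each loose face receives total value at least $\omega$.

The conditions on $(W,s,s')$ do not involve the rotations. By (2), the expected total value is unchanged if we require $W$ to have word $\sigma$ instead of being facial. Dropping the condition on solitary turns gives
$$\omega\,\mathbb E\,\#\{\text{loose faces with length in }[K,K']\}\le\sum_{K/2\le u\le K'}\frac1u\,\mathbb E\sum_zA^2(\varphi^uz,z).\tag{7}$$

We also need a variant. If $f$ is not a circuit, it has two turns at the same vertex. Both lie outside the windows with probability at least $1-R/K$. So if we count only faces that are not circuits, and replace $\omega$ by $\omega-R/K$, we may restrict the inner sum in (7) to
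$$S_u=\{z:\text{the facial walk from $z$ with $u$ turns repeats a vertex}\}.$$

### 3.4 Proof of Proposition 6

Take $j=100$, and fix $\beta$ so that $\omega\ge3/4$. Let $K$ be a large power of two and put $L=\lfloor K^{1/40}\rfloor$. We count the faces with length in $[K,2K)$.

We have $A^2(x,z)\le\frac12\sum_yA(x,y)^2+\frac12\sum_yA(y,z)^2$. Pairs of equal patterns contribute at most $1/M$ to the sum of squares of any row or column. The other pairs contribute $Z$ in total. By Lemma 7, for $u\le2K$,
$$\mathbb E\sum_{z\in S_u}A^2(\varphi^uz,z)\le\frac{\mathbb E|S_u|}M+\mathbb EZ=O\Big(\frac{K^2T_{3K}}{L^{101}}\Big)+\mathbb EZ.$$
Combine this with (5), (6), the variant of (7), and Lemma 8. The expected number of faces with length in $[K,2K)$ is at most
$$\sum_{K\le r<2K}t_r+O\Big(\sum_{r\le800L}\frac rL\,t_r+\frac{T_{3K}}L\Big),$$
where the first sum counts the faces that are circuits.

As $K$ runs over powers of two, $L$ grows geometrically. So $\sum_K1/L$ is bounded, and so is the total coefficient of each $t_r$ in the two sums. Faces of bounded length are handled directly by Lemma 7. Summing over the scales proves the proposition. ∎

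## 4. Proof of Theorem 2

By Lemma 5 we may assume that $G$ is cubic. Expectations now include the choice of $G$. Fix a small $\alpha>0$, put $j=\lceil2/\alpha^2\rceil$, and fix $\beta$ so that $\omega\ge1-\alpha$. The constants in $O(\alpha)$ and $O(\sqrt\alpha)$ below are absolute.

**Choice of $L$.** Sum Lemma 8 over the integers $L\in[m^{\alpha^2},m^\alpha]$ with weights $1/L$. The coefficient of $t_r$ is the sum of $(r/L^2)(\rho(r/L)+o(1))$ over those $L$ with $L\ge r/(8j)$. This is a Riemann sum with mesh $o(1)$, so it is at most $1+o(1)$, uniformly in $r$.

By hypothesis, the weighted sum of $\mathbb EZ$ is therefore at most $(\alpha+o(1))\ln m$. The weights add up to $(\alpha-\alpha^2+o(1))\ln m$, and $M\ge m^2$. So for large $m$, some $L$ in this range satisfies
$$\mathbb E\|A\|^2\le\mathbb EZ+o(1)\le1+2\alpha.$$
Fix this $L$ and put $K=m^{40\alpha}$.

**Upper bound.** By Proposition 6, faces shorter than $K$ contribute $O(\alpha)\ln m$. Among longer faces, the dirty ones contribute $o(1)$ by (5), and the tangled ones contribute a bounded amount by (6). The inner sum in (7) is $\operatorname{tr}(\Phi^uA^2)\le\|A\|^2$. Altogether, $\mathbb EF\le(1+O(\alpha))\ln m$.

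**Early returns are rare.** Put $\nu=2m^{1-\alpha}$. Let $D$ be the number of darts $x$ such that $x$ and $\varphi^tx$ end at the same vertex for some $0<|t|\le\nu$. We show that
$$\mathbb ED=o(m).\tag{8}$$
Let $P=\{x:\bar x=\varphi^tx\text{ for some }|t|\le\nu+1\}$. By (1), $D\le\nu F+3|P|$, where the first term accounts for faces of length at most $\nu$. The upper bound gives $\nu\,\mathbb EF=o(m)$.

Suppose $|P|\ge\beta'N/3$ for a fixed $\beta'>0$. Apply Lemma 9 with $\beta'$ and with $U$ the set of all darts. Each resulting walk from $x$ ends at $\varphi^tx$ with $|t|=O(\nu)$. There are $O(N\nu)$ such pairs of first and last darts, so Cauchy–Schwarz gives
$$2\eta(j,\beta')N\le\Big(N-\sum_{x,y}A(x,y)\Big)+O\big(\|A\|\sqrt{N\nu}\big).$$
The right side has expectation $o(m)$, by (3) and the choice of $L$. Thus $\mathbb P(|P|\ge\beta'N/3)\to0$ for every $\beta'$, which proves (8).

**Lower bound.** Let $\Pi$ be the matrix with all entries $1/N$, and put $\delta=\|A-\Pi\|$. By (3),
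$$\mathbb E\delta^2=\mathbb E\|A\|^2-1+o(1)=O(\alpha).$$
Let $K\le u\le m^{1-\alpha}$. Each of the matrices $X=\Phi^uA^2,\ A\Phi^uA,\ A^2\Phi^u$ satisfies $\|X-\Pi\|\le2\delta$, because $A$ has operator norm at most 1. Hence
$$\mathbb E\operatorname{tr}(\Phi^uA^3)\ge1-\mathbb E(3\delta+2\delta^2)=1-O(\sqrt\alpha).$$

This trace is $M^{-3}$ times a count of closed walks made of $u$ facial turns and three clean windows, each following a pattern. Call such a walk *bad* if some switch shares its vertex with another turn. One of the three windows contains neither of these two turns. Removing it leaves a walk that still has a non-solitary switch.

The bad contribution is therefore at most a sum of three terms $\operatorname{tr}(QA)$. Here $Q$ is the part of one of the matrices $X$ that counts walks with a non-solitary switch. Summing (2) over walks shows that the probability that all $2j$ switch positions are solitary is the same as for the facial walk. So $\mathbb E\sum_{x,y}Q(x,y)\le2j\,\mathbb ED=o(m)$.

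Entrywise, $Q\le|X-\Pi|+\min(Q,1/N)$. Therefore
$$\|Q\|\le2\delta+\Big(\frac1N\sum_{x,y}Q(x,y)\Big)^{1/2},$$
and $\mathbb E\operatorname{tr}(QA)=O(\sqrt\alpha)$ by Cauchy–Schwarz.

The walks that are not bad thus contribute at least $1-O(\sqrt\alpha)$. Apply (2) to them. A closed facial walk with a solitary turn goes exactly once around a face. Writing $F_k$ for the number of faces of length $k$, we obtain
$$M^{-3}\sum_{s,s',s''}\mathbb EF_{u+|s|+|s'|+|s''|}\ge\frac{1-O(\sqrt\alpha)}{u+6jL}.$$
Summing over $u$ gives $\mathbb EF\ge(1-O(\sqrt\alpha))\ln m$. Let $\alpha\to0$. ∎

## 5. The determinant

We return to arbitrary degrees. Put
$$\Lambda'=\sum_{1\le k\le N^5}\frac{\operatorname{tr}B^k}k.$$
Since $T\le\mathbb EF\le CT$ has been proved, Theorem 1 follows from
$$T\le2\Lambda,\qquad\Lambda\le\Lambda'+O(1),\qquad\Lambda'=\Omega(\ln N),\qquad\Lambda'=O(T).\tag{9}$$
All constants in this section are absolute. For the standard facts on Markov chains and electrical networks, see [13].

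### 5.1 The first two inequalities

At a vertex of degree $d\ge3$, the allowed transitions form $K_{d,d}$ minus a perfect matching, which is connected. As $B$ is doubly stochastic and $G$ is connected, $B$ is irreducible. All principal cofactors of $I-B$ therefore equal $\det'(I-B)/N$. Deleting the row and column of a dart $o$ gives a matrix $B_o$ with
$$\Lambda=-\ln\det(I-B_o)=\sum_{k\ge1}\frac{\operatorname{tr}B_o^k}k.$$
Every circuit or its reverse avoids $o$, so $T\le2\Lambda$.

The mean return time to any dart is $N$, and nonzero entries of $B$ are at least $1/N$. So if $B(x,y)>0$, the mean time to hit $x$ from $y$ is at most $N^2$. All mean hitting times are then at most $N^3$. Hence $\operatorname{tr}B_o^k\le N2^{-\lfloor k/(2N^3)\rfloor}$, and $\Lambda\le\Lambda'+O(1)$.

### 5.2 Three estimates for the chain

**Repeated edges.** A walk from a dart to its reverse consists of a stem, a closed walk $W$, and the reversed stem. Suppose the stem makes $i\ge0$ transitions and ends at a vertex of degree $d$. The weight of the walk is that of $W$, times $1/(d-1)$, times the squared weight of the stem.

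The last dart of the stem has at most $d-1$ choices. For each choice, the stems have total weight 1, and each has weight at most $2^{-i}$. So, given $W$ and $i$, these walks have total weight at most $2^{-i}$ times that of $W$.

When the chain first repeats an edge, it has either completed a circuit, or completed such a walk with $i=0$ and $W$ a circuit. Sum over the time of the first use of that edge, using double stochasticity. This gives
$$\sum_x\mathbb P_x(\text{an edge repeats within $k$ steps})\le2k^2T.\tag{10}$$

**Collisions.** Let $B_*$ be obtained from $B$ by zeroing the rows and columns of both darts of each edge in some set. Put $c_k(x)=\sum_yB_*^k(x,y)^2$, which is non-increasing in $k$. Two walks that agree at time $k$ either agree at time $k-1$, or are then on distinct darts $y,y'$ with a common end. In the second case $B(y,\bar y')>0$, and we join the first walk to the reverse of the second. Thus
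$$c_k(x)\le\tfrac12c_{k-1}(x)+B_*^{2k-1}(x,\bar x).$$
Iterate this and average over $L<k\le2L$. Together with the stem estimate, this gives
$$c_{2L}(x)\le2^{-L}+\mu(x),\qquad\sum_x\mu(x)\le\frac4L\sum_{r=1}^{4L}\operatorname{tr}B_*^r,\tag{11}$$
where $\mu(x)=\frac2L\sum_{k\le4L}B_*^k(x,\bar x)$.

For $B_*=B$ we have $c_{2L}(x)\ge1/N$. So for $L\ge N$, (11) gives $\frac4L\sum_{r=1}^{4L}\operatorname{tr}B^r\ge\frac12$. Summing over the powers of two $L\in[N,N^4]$ proves $\Lambda'=\Omega(\ln N)$.

**Returns.** For $K\le N^5$ and every dart $x$,
$$\sum_{k<2K}B^k(x,x)=O(K^{4/5}).\tag{12}$$
To see this, let $\Gamma(y)=\sum_{0\le k<2K}B^k(x,y)$. Then
$$\sum_{y,z}B(y,z)(\Gamma(y)-\Gamma(z))^2=2\langle\Gamma,\Gamma-\Gamma B\rangle\le2\Gamma(x).$$
Regard each transition as an undirected edge of conductance $B(y,z)$. The transition graph at a vertex is edge-transitive, so Foster's theorem bounds the effective resistance across each edge by $(2d-1)/d<2$.

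Put $h=\lfloor K^{1/5}\rfloor\le N$. Among the $h$ darts nearest to $x$ in this network, some $y$ has $\Gamma(y)\le2K/h$. Its effective resistance to $x$ is at most $2h$, so $(\Gamma(x)-\Gamma(y))^2\le4h\Gamma(x)$. Hence $\Gamma(x)=O(K/h+h)$, which is (12).

### 5.3 Proof that $\Lambda'=O(T)$

Terms with bounded $k$ are $O(T)$ by (10). Let $K\le N^5$ be a large power of two, and put $L=\lfloor K^{1/50}\rfloor$. Define
$$b(x)=\sum_{k=1}^{4L}\big(B^k(x,x)+B^k(x,\bar x)\big).$$
By (10), $\sum_xb(x)=O(L^3T)$. Call an edge, and both its darts, *heavy* if one of its darts has $b(x)>L^{-5}$. There are $O(L^8T)$ heavy darts. Let $B_*$ be $B$ with their rows and columns zeroed.

Consider a closed walk of length $r\le4L$ that is not a circuit. After a cyclic shift, it splits into two walks, each from a dart of one repeated edge to a dart of the same edge. Hence $\operatorname{tr}B_*^r\le rt_r+rL^{-5}\sum_xb(x)$, and (11) gives
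$$\sum_x\mu(x)=O\Big(\sum_{r\le4L}\frac rL\,t_r+\frac TL\Big).\tag{13}$$

Now split the closed walks of length $k\in[K,2K)$ into three classes.

1. Circuits contribute $\sum_{K\le k<2K}t_k$ to $\Lambda'$.

2. Walks with at least $k/(20L)$ heavy positions have total weight at most $20L\sum_{x\text{ heavy}}B^k(x,x)$, by averaging over cyclic shifts. By (12), they contribute $O(L^9TK^{-1/5})=O(T/L)$.

3. For each remaining walk, fix two occurrences of a repeated edge. The last $4L+1$ darts avoid these two positions and all heavy positions in all but $(4L+1)(k/(20L)+2)\le k/2$ of the cyclic shifts. By Cauchy–Schwarz, reversal and (11),
$$B_*^{4L}(y,x)\le2^{-L}+\tfrac12\big(\mu(y)+\mu(\bar x)\big).$$
Sum over the first $k-4L$ steps. Use (10) for the first term and double stochasticity for the others. For each $k$, this class has total weight $O(2^{-L}K^2T+\sum_x\mu(x))$. So its contribution to $\Lambda'$ is bounded by the right side of (13).

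Summing over $K$ as in Section 3.4 gives $\Lambda'=O(T)$. This proves (9) and Theorem 1. ∎

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Since $F\le nd$, we may assume that $d$ is large. As in Stahl's work [11], we reveal the rotations one successor at a time, here by following the face of a fixed dart $x$ until it closes. If $i\le d-2$ turns have already been made at the current vertex, the next dart is uniform among $d-1-i$ candidates.

Fix $3\le k\le d^2/100$ and put $b=12k/d+\sqrt d$. Abort as soon as some vertex has had more than $b+1$ turns. Until then, each candidate has probability at most $1/(d-2-b)\le2/d$.

Since $G$ is simple, the number of returns to a vertex after its first visit, within $k$ steps, is dominated by $\operatorname{Bin}(k,2/d)$. By Chernoff's bound it exceeds $b$ with probability at most $2^{-b}$. There are at most $k$ first visits, so we abort within $k$ steps with probability at most $k2^{-\sqrt d}$.

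For the face to have length $k$, turn $k-1$ must select the unique dart leading to the start of $x$, and turn $k$ must select $x$. So the probability $p_k$ of length $k$ satisfies
$$p_k\le(d-2-b)^{-2}+k2^{-\sqrt d}=d^{-2}\big(1+O(k/d^2+d^{-1/2})\big).$$
Sum $p_k/k$ over these $k$ and over the $nd$ darts. This gives $\frac nd(2\ln d+O(1))$. At most $100n/d$ faces are longer than $d^2/100$. ∎

*Proof of Corollary 4.* (a) Put $q=d-1$, and let $\lambda_1=d,\lambda_2,\dots,\lambda_n$ be the adjacency eigenvalues. The Ihara–Bass formula [1] states that
$$\det(I-zB)=(1-z^2/q^2)^{m-n}\prod_{i=1}^n(1-z\lambda_i/q+z^2/q).$$
The factor for $\lambda_1$ is $(1-z)(1-z/q)$, and the matrix-tree theorem gives $\prod_{i\ge2}(d-\lambda_i)=n\tau$. Hence $\det'(I-B)=(d-2)n\tau c_d^{-n}$. Apply Theorem 1.

(b) In a simple graph there is at most one two-step walk between two given darts. So all entries of $B^k$ are $O((\varepsilon n)^{-2})$ for $k\ge2$, and $\operatorname{tr}B=0$. Thus $\Lambda'=O(\varepsilon^{-2}\ln n)$. Apply (9) and Theorem 1.

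(c) Faces of a disconnected graph are counted componentwise. By standard estimates, with probability $1-o(1/n)$ the graph is connected, has minimum degree at least 3, and has $\Theta(pn^2)$ edges. By the linear bound of [4], the complementary event contributes $o(1)$ to $\mathbb EF$. Conditioning on the good event increases the expectations below by a factor of at most $1+o(1)$.

Fix a circuit of length $r$ in $K_n$. It is present with probability $p^r$. Suppose it visits $v$ exactly $k$ times, and let $X_v$ count the neighbours of $v$ outside the circuit. The $X_v$ are independent binomial variables, each with at least $n-r$ trials, and they are independent of the edges of the circuit. The factor of $v$ in the weight is at most $1/((X_v+1)\cdots(X_v+k))$, whose expectation is at most $((n-r)p)^{-k}$.

There are at most $n^{r-i}r^{2i}$ closed walks of length $r$ in $K_n$ with $r-i$ distinct vertices. So, uniformly for $r\le n^{1/3}$,
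$$\mathbb Et_r\le\frac1r\Big(\frac n{n-r}\Big)^r\sum_{i\ge0}\Big(\frac{r^2}n\Big)^i=\frac{1+o(1)}r.$$
Theorem 2 applies with $m=pn^2$. ∎
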